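# A short proof of effective elimination for differential-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ovchinnikov, Pogudin and Scanlon proved that a computable number of shifts and differentiations suffices to eliminate unknowns from a system of algebraic differential-difference equations. We give a short proof that uses no estimates. A system is consistent exactly when it has a "cycle", and a cycle has a finite certificate. Inconsistency also has a finite certificate, so the completeness theorem gives a computable uniform bound. The same proof works for several commuting derivations.

## 1. Introduction

A *δ-σ-field* is a field with a derivation $\delta$ and an endomorphism $\sigma$ that commute. All fields have characteristic zero. For a tuple $y$ of unknowns, $k[y_\infty]$ is the polynomial ring in all the $\delta^j\sigma^iy$, and $k[y_s]$ is the subring generated by those with $i,j\le s$. For a set $F$ of such polynomials put

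$$I_B(F)=(\delta^j\sigma^if:\ f\in F,\ 0\le i,j\le B),\qquad I_\infty(F)=\bigcup_B I_B(F).$$

**Theorem 1** ([1, Theorem 3.1]). *There is a computable function $B=B(r,s)$ with the following property. Let $k$ be a δ-σ-field, $x=(x_1,\dots,x_q)$ and $y=(y_1,\dots,y_r)$. Let $F\subset k[x_s,y_s]$ have degree at most $s$ in the $y$-variables. Then*

$$I_\infty(F)\cap k[x_\infty]=0\iff I_B(F)\cap k[x_B]=0 .$$

**Previous proofs.** Ovchinnikov, Pogudin and Scanlon [3] proved the analogue for difference equations. I know of two proofs of Theorem 1, both by Li, Ovchinnikov, Pogudin and Scanlon: the original one [1], and a later one [2] that allows several derivations. Both work over a differentially closed field with an automorphism, and both rest on three quantitative results.

1. A uniform bound on the number of components of a differential variety. In [1] it comes from the Rosenfeld–Gröbner algorithm, degree bounds for triangular sets, and effective differential elimination. In [2] it comes from a general theory of oracle algorithms over decidable theories.
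2. Effective control of Kolchin polynomials under projection, and of the length of descending chains of them.
3. The effective differential Nullstellensatz.

**What is new.** The proof in Sections 2–4 needs none of these three results, and no differentially closed fields. We show qualitatively that a consistent system has a cycle. We then observe that a cycle is certified by two characteristic sets of one prime ideal, whose size never has to be bounded. Beyond basic commutative algebra, we use only the Ritt–Raudenbush basis theorem, textbook facts on characteristic sets, and Gödel's completeness theorem.

This proof computes $B$ by a search through formal proofs. An appendix, which is not needed for Theorem 1, gives an explicit primitive recursive value of $B$.

**Credit.** Paths and cycles are ideal-theoretic versions of the trains and skew-periodic solutions of [3, 1], and Lemma 4 is a reduced form of their pigeonhole argument. Tressl [5] showed that being a characteristic set of a prime differential ideal is a first-order condition, and León Sánchez [6] applied this to differential fields with an automorphism. We prove the variant we need directly. Obtaining bounds by compactness is a classical method; see [7] and Singer's argument in [8, §6].

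## 2. Reduction to consistency

Let $T$ be the first-order theory of algebraically closed δ-σ-fields of characteristic zero in which $\sigma$ is bijective. Its axioms can be listed by an algorithm.

**Proposition 2.** *There is a computable $B_0=B_0(r,s)$ such that, for every model $K$ of $T$ and every $F\subset K[y_s]$ of degree at most $s$, if $1\in I_\infty(F)$ then $1\in I_{B_0}(F)$.*

*Proof of Theorem 1 from Proposition 2.* Put $B=B_0+s$. The implication $\Rightarrow$ is trivial.

For the converse, embed the δ-σ-field $k(x_\infty)$ in a model $K$ of $T$. To do so, first take the direct limit along $\sigma$, which makes $\sigma$ bijective. Then extend $\delta$ and $\sigma$ to the algebraic closure. They still commute, because the extension of $\delta$ is unique and so equals $\sigma\delta\sigma^{-1}$.

Suppose $I_\infty(F)\cap k[x_\infty]\neq0$. Over $K$ we then have $1\in I_\infty(F)$, so $1$ is a $K[y_\infty]$-linear combination of the generators of $I_{B_0}(F)$. These generators have coefficients in $k[x_B]$. Apply a $k(x_B)$-linear projection $K\to k(x_B)$ to the coefficients of this identity, and clear denominators. The result is a nonzero element of $I_B(F)\cap k[x_B]$. ∎

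From now on, $K$ and $F$ are as in Proposition 2.

## 3. A system is consistent if and only if it has a cycle

For $N\ge1$ let

$$R_N=K\{y,\sigma y,\dots,\sigma^{N+s-1}y\}\subset K[y_\infty].$$

This is a ring of differential polynomials in finitely many unknowns.

An *$N$-path* is a prime differential ideal $P\subset R_N$ that contains $F,\sigma F,\dots,\sigma^{N-1}F$. If $i+M\le N$, then $\{f\in R_M:\sigma^if\in P\}$ is an $M$-path, called the *subpath* of length $M$ starting at $i$. The subpaths of length one,

$$P[i]=\{f\in R_1:\sigma^if\in P\}\qquad(0\le i<N),$$

are the *states* of $P$. A *cycle* is a $(p+1)$-path $P$ with $p\ge1$ and $P[0]=P[p]$. If there is no cycle, then the states of any path are pairwise distinct.

**Lemma 3.** *If there is a cycle, then $1\notin I_\infty(F)$.*

*Proof.* Let $P\subset R_{p+1}$ be a cycle. We construct prime ideals $Q_j\subset R_{jp+1}$ that contain $P,\sigma^pP,\dots,\sigma^{(j-1)p}P$ and satisfy

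$$Q_j\cap\sigma^{jp}R_1=\sigma^{jp}(P[0]).$$

Take $Q_1=P$. Given $Q_j$, note that

$$R_{(j+1)p+1}=R_{jp+1}\otimes_{\sigma^{jp}R_1}\sigma^{jp}R_{p+1}.$$

The primes $Q_j$ and $\sigma^{jp}P$ of the two factors have the same contraction to $\sigma^{jp}R_1$. A tensor product of two fields over a common subfield is nonzero, so some prime $Q_{j+1}$ contracts to both. It has the required properties because $P[p]=P[0]$.

An identity expressing $1\in I_\infty(F)$ involves finitely many generators and variables. It would therefore give $1\in Q_j$ for large $j$. ∎

The Ritt–Raudenbush theorem [4, Ch. III] says that radical differential ideals of $R_N$ satisfy the ascending chain condition, and that the radical of a differential ideal is a finite intersection of prime differential ideals. We use two consequences.

- There is a finite set $\mathcal P_N$ of $N$-paths such that every $N$-path contains a member of $\mathcal P_N$. It is nonempty if $1\notin I_\infty(F)$.
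- The prime differential ideals of $R_1$ have an ordinal-valued rank such that $P\subsetneq Q$ implies $\operatorname{rk}Q<\operatorname{rk}P$. For instance, take $\operatorname{rk}P=\sup\{\operatorname{rk}Q+1:Q\supsetneq P\}$.

Fix any such sets and any such rank. For a path $P$, and for $N$ with $\mathcal P_N\ne\emptyset$, put

$$\mu(P)=\min_i\operatorname{rk}P[i],\qquad \mu_N=\max_{P\in\mathcal P_N}\mu(P).$$

**Lemma 4.** *Suppose there is no cycle. If $M\ge N+|\mathcal P_N|$ and $\mathcal P_M\neq\emptyset$, then $\mathcal P_N\ne\emptyset$ and $\mu_M<\mu_N$.*

*Proof.* Let $Q\in\mathcal P_M$. Each of its subpaths of length $N$ contains a member of $\mathcal P_N$. There are more than $|\mathcal P_N|$ starting points, so the subpaths starting at some $j\ne j'$ contain the same $P\in\mathcal P_N$.

Choose $i$ with $\operatorname{rk}P[i]=\mu(P)$. The states $Q[j+i]$ and $Q[j'+i]$ are distinct, and both contain $P[i]$. So one of them contains it strictly, and $\mu(Q)<\mu(P)\le\mu_N$. ∎

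**Proposition 5.** *We have $1\notin I_\infty(F)$ if and only if there is a cycle.*

*Proof.* One direction is Lemma 3. If $1\notin I_\infty(F)$, then every $\mathcal P_N$ is nonempty. If there were no cycle, Lemma 4 would give an infinite decreasing sequence of ordinals. ∎

## 4. Cycles have finite certificates

### Enumerable conditions

The *support* of a polynomial is the set of monomials that occur in it. We identify a polynomial of given support with its tuple of nonzero coefficients.

Call a condition on finitely many polynomials *enumerable* if there is an algorithm that, given their supports and any discrete parameters, lists first-order formulas $\theta_0,\theta_1,\dots$ in the coefficients such that, in every model of $T$, the condition holds if and only if some $\theta_j$ holds.

Identities between expressions built from the polynomials with $+,\cdot,\delta,\sigma^{\pm1}$ are enumerable. So is irreducibility of a polynomial. Indeed, each of these is a single formula.

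Enumerable conditions are closed under finite conjunction. They are also closed under "there exist integers and polynomials such that": run through all values of the integers and all supports, and quantify over the coefficients. No bound on the witnesses is required.

### Characteristic sets

Fix a computable ranking on a differential polynomial ring $K\{z_1,\dots,z_n\}$. For an autoreduced set $C$, let $H_C$ be the product of its initials and separants. Let $(C)$ and $[C]$ be the ideal and the differential ideal it generates, and put $\operatorname{sat}C=[C]:H_C^\infty$. Leaders, reducedness and autoreducedness depend only on supports. We use two standard facts [4, Ch. I, §§9–10, and Ch. IV, §9, Lemma 2].

**(C1)** Every prime differential ideal $P$ has a *characteristic set*, that is, a finite autoreduced $C\subset P$ such that no nonzero element of $P$ is reduced with respect to $C$. Then $H_C\notin P$ and $P=\operatorname{sat}C$. For every $f$ there is a product $h$ of initials and separants such that $hf$ is congruent modulo $[C]$ to a reduced polynomial.

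**(C2)** An autoreduced set $C$ is a characteristic set of a prime differential ideal if and only if the ordinary ideal $(C):H_C^\infty$ is prime and contains no nonzero reduced polynomial. We then call $C$ *prime*.

**Lemma 6.** *The condition "$C$ is prime" is enumerable.*

*Proof.* Let $C=\{f_1,\dots,f_l\}$ be autoreduced, with leaders $v_1<\dots<v_l$. Put $d_i=\deg_{v_i}f_i$ and $d=d_1\cdots d_l$. Let $t$ be the tuple of the other derivatives that occur in $C$. Variables that do not occur in $C$ do not affect (C2), so we work in $K[t,v]$. Put

$$S=K[t,v,H_C^{-1}]/(C),\qquad \Lambda=S\otimes_{K[t]}K(t).$$

The Jacobian matrix $(\partial f_i/\partial v_j)$ is triangular, with the separants on its diagonal. So $S$ is étale, hence flat, over $K[t]$, and it embeds in $\Lambda$. Thus $(C):H_C^\infty$ is the kernel of $K[t,v]\to\Lambda$.

The $d$ reduced monomials in $v$ span $\Lambda$ over $K(t)$. To see this, recall that a unit of $\Lambda$ lying in a finite-dimensional subalgebra is a unit of that subalgebra. Applying this to the initials in turn shows that $v_i$ satisfies a monic equation of degree $d_i$ over the image of $K(t)[v_1,\dots,v_{i-1}]$. Applying it to $H_C$ shows that $v$ generates $\Lambda$.

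By (C2), therefore, $C$ is prime if and only if $\Lambda$ is a field of degree $d$ over $K(t)$. This is equivalent to the conjunction of two enumerable conditions:

- (a) The algebraic system $C=0$, $H_C\ne0$ in the variables $t,v$ has a solution in $K$.
- (b) There are $\lambda\in K[v]$, an irreducible $g\in K[t,X]$ with $\deg_Xg=d$, and $e\ge0$, such that $H_C^e\,g(t,\lambda)\in(C)$.

Indeed, (a) says that $S\neq0$, or equivalently $\Lambda\ne0$. If $\Lambda$ is a field of degree $d$, the primitive element theorem gives (b). Conversely, (a) and (b) embed the field $K(t)[X]/(g)$, of degree $d$, in $\Lambda$, whose dimension is at most $d$. ∎

**Lemma 7.** *For finite $F$, the existence of a cycle is enumerable.*

*Proof.* Let $C$ and $C'$ be prime, possibly for different rankings. By (C1):

- $f\in\operatorname{sat}C$ if and only if $H_C^ef\in[C]$ for some $e$;
- $f\notin\operatorname{sat}C$ if and only if $[C]+(f)$ contains a nonzero polynomial reduced with respect to $C$;
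- $\operatorname{sat}C=\operatorname{sat}C'$ if and only if $C\subset\operatorname{sat}C'$, $H_C\notin\operatorname{sat}C'$, $C'\subset\operatorname{sat}C$ and $H_{C'}\notin\operatorname{sat}C$.

So these three relations are expressed by enumerable conditions.

For each $p\ge1$ take two elimination rankings on $R_{p+1}$. In the first, the variables of $R_1$ are below all others. In the second, the variables of $\sigma^pR_1$ are below all others. Let $C$ and $C'$ be characteristic sets of a prime differential ideal $P$ for these two rankings.

An element of $R_1$ is automatically reduced with respect to $C\setminus R_1$. Hence $C_0=C\cap R_1$ is a characteristic set of $P\cap R_1$. Likewise $C_p=\sigma^{-p}(C'\cap\sigma^pR_1)$ is a characteristic set of $\sigma^{-p}(P\cap\sigma^pR_1)$, for the induced ranking.

Therefore a cycle exists if and only if there are $p\ge1$ and sets $C,C'\subset R_{p+1}$, prime for the respective rankings, such that

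$$F,\sigma F,\dots,\sigma^pF\subset\operatorname{sat}C,\qquad \operatorname{sat}C=\operatorname{sat}C',\qquad \operatorname{sat}C_0=\operatorname{sat}C_p\ \text{ in }R_1 .$$

This condition is enumerable by Lemma 6 and the first paragraph. ∎

### Proof of Proposition 2

Replacing $F$ by a basis of its $K$-linear span changes none of the ideals $I_B(F)$. After this, the list of supports of $F$ belongs to a finite set computable from $r$ and $s$. So it suffices to compute a bound for each list of supports and take the maximum.

Fix such a list. By Lemma 7 we can list formulas $\theta_0,\theta_1,\dots$ whose disjunction says that $F$ has a cycle. Let $\psi_B$ be the formula saying that the generators of $I_B(F)$, viewed as ordinary polynomials, have no common zero. By Hilbert's Nullstellensatz, $\psi_B$ says that $1\in I_B(F)$. In particular, $\psi_B$ implies $\psi_{B+1}$.

By Proposition 5, every $F$ with these supports, over every model of $T$, satisfies some $\psi_B$ or some $\theta_j$. By the compactness and completeness theorems, there is a $B$ such that

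$$T\vdash\forall F\ \big(\psi_B\vee\theta_0\vee\dots\vee\theta_B\big).$$

We compute such a $B$ by listing all proofs from $T$ until a sentence of this form appears.

Now suppose $1\in I_\infty(F)$. By Lemma 3 there is no cycle, so every $\theta_j$ fails. Hence $\psi_B$ holds, that is, $1\in I_B(F)$. ∎

This completes the proof of Theorem 1.

**Remark (several derivations).** Suppose $\delta$ is replaced by finitely many derivations that commute with each other and with $\sigma$. The only change is that (C2) also requires $C$ to be coherent. Coherence consists of finitely many ideal memberships, one for each pair of leaders with a common derivative, so it is enumerable. Also, Section 2 allows $F$ to have any order $t$ in $x$, and then gives a consequence in $k[x_{B_0+t}]$. So the same argument proves the elimination theorem for delay PDEs [2, Theorem 6.23].

## Appendix. An explicit bound

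This appendix is independent of Section 4. For $r\ge1$ define

$$m(N)=r(N+s)(s+1),\qquad c(N)=(s+3)^{(5m(N))^{m(N)+1}},$$

$$\alpha(N)=N+c(N),\qquad \beta(N)=\alpha^{\circ(m(N)+1)}(N),\qquad L=\beta^{\circ(r(s+1)+1)}(1),$$

where $\circ$ denotes iteration.

**Theorem 8.** *Theorem 1 holds with $B=\alpha(L)+s$.*

The proof combines Lemma 4 with an induction on dimension in the style of [9]. The construction in Lemma 9 is the classical generic prolongation of a differential kernel [10]. We use two further groups of standard facts.

**Kolchin polynomials** [4, Ch. II, §12]. Let $P$ be a prime differential ideal of $K\{z\}$, where $z=(z_1,\dots,z_n)$. For large $t$, the transcendence degree of $z,\delta z,\dots,\delta^tz$ modulo $P$ equals $a(P)(t+1)+b(P)$. Here $a(P)\le n$ is the differential transcendence degree, and $b(P)\ge0$.

The pair $(a(P),b(P))$ decreases lexicographically when $P$ strictly increases, because then the transcendence degree drops for all large $t$. If $\tilde P$ is the contraction of $P$ to some of the unknowns, then

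$$b(\tilde P)\le b(P).\tag{1}$$

Indeed, $a(P)-a(\tilde P)$ of the other unknowns are differentially independent over the fraction field defined by $\tilde P$. They contribute $(a(P)-a(\tilde P))(t+1)$ to the transcendence degree.

**Polynomial ideals.** Let $A=K[z,\delta z,\dots,\delta^sz]$, a polynomial ring in $m=n(s+1)\ge1$ variables. Let $J\subset A$ be an ideal generated in degree at most $D$, where $D\ge3$, and put $E=D^m$. Then:

- $(\sqrt J)^E\subset J$ [11, Theorem 1.3].
- The degrees of the components of $V(J)$ sum to at most $E$ [12, Proposition 2.3].
- Each minimal prime $\mathfrak p$ of $J$ is the radical of an ideal $\mathfrak q=(g_1,\dots,g_l)$ with $\deg g_i\le E$ [13, Proposition 3].

We may also assume $\mathfrak qA_{\mathfrak p}=\mathfrak pA_{\mathfrak p}$. To arrange this, choose a transcendence basis of $A/\mathfrak p$ among the variables, and add to $\mathfrak q$ the irreducible equation of each other variable over this basis. These equations have degree at most $E$, since projection does not raise degree. They generate $\mathfrak pA_{\mathfrak p}$ by the Jacobian criterion.

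Write $J^{(j)}$ for the ideal of $K\{z\}$ generated by the derivatives of order at most $j$ of the elements of $J$.

**Lemma 9.** *For $\mathfrak p$ as above there is $h\in A\setminus\mathfrak p$, of degree at most $E^2$, such that one of the following holds.*

1. *$h\in\mathfrak p^{(1)}$.*
2. *There is a prime differential ideal $P_{\mathfrak p}\supset\mathfrak p$ with $b(P_{\mathfrak p})\le m$ that lies in every prime differential ideal containing $\mathfrak p$ but not $h$.*

*Proof.* Put $u=\delta^{s+1}z$ and write $(\delta g_i)_i=Mu+\gamma$. The entries of $M$ and $\gamma$ lie in $A$ and have degree at most $E$. So the minors of $(M\,|\,\gamma)$ have degree at most $(n+1)E\le E^2$. Let $\rho$ be the rank of $M$ over $\kappa=\operatorname{Frac}(A/\mathfrak p)$.

Suppose $Mu+\gamma=0$ has no solution over $\kappa$. Take a $(\rho+1)$-minor $h\notin\mathfrak p$ of $(M\,|\,\gamma)$. It involves the last column. Substitute $\gamma=\delta g-Mu$ there and expand. Since the $(\rho+1)$-minors of $M$ lie in $\mathfrak p$, we get $h\in\mathfrak p^{(1)}$.

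Otherwise take a $\rho$-minor $h\notin\mathfrak p$ of $M$, with $h=1$ if $\rho=0$. Let $w$ consist of the $n-\rho$ entries of $u$ outside the columns of this minor. Form the domain

$$U=(A/\mathfrak p)[h^{-1}][w,\delta w,\delta^2w,\dots].$$

Cramer's rule gives the general solution $\hat u\in U^n$ of the linear system, with parameters $w$.

Consider the derivation $A\to U$ that agrees with $\delta$ on $K$ and on $\delta^jz$ for $j<s$, and sends $\delta^sz$ to $\hat u$. It kills $\mathfrak q$. It therefore kills $\mathfrak p$, since $\mathfrak qA_{\mathfrak p}=\mathfrak pA_{\mathfrak p}$. Together with $\delta^jw\mapsto\delta^{j+1}w$, it makes $U$ a differential ring. Let $P_{\mathfrak p}$ be the kernel of the resulting differential homomorphism $K\{z\}\to U$.

For $t>s$, the images of $z,\dots,\delta^tz$ generate the field $\kappa(w,\dots,\delta^{t-s-1}w)$. Its transcendence degree is $\operatorname{trdeg}_K\kappa+(n-\rho)(t-s)$. So $b(P_{\mathfrak p})\le m$.

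Finally, let $Q\supset\mathfrak p$ be a prime differential ideal with $h\notin Q$. In $(K\{z\}/Q)[h^{-1}]$ the equations $\delta g_i=0$ force $u=\hat u$. So the natural map from $U$ to this ring is differential, and the map from $K\{z\}$ factors through it. Hence $P_{\mathfrak p}\subset Q$. ∎

**Lemma 10.** *Suppose $\dim V(J)<e$, where $\dim\emptyset=-1$, and put $c=D^{(5m)^e}$. There is a set $\mathcal P(J)$ of at most $c$ prime differential ideals containing $J$, all with $b\le m$, such that every prime differential ideal containing $J$ contains one of them. If $\mathcal P(J)=\emptyset$, then $1\in J^{(c)}$.*

*Proof.* We use induction on $e$. If $e=0$, then $J=A$ and we take $\mathcal P(J)=\emptyset$.

Let $e>0$. For each minimal prime $\mathfrak p$ of $J$ put $J_{\mathfrak p}=\mathfrak q+(h)$, with $h$ from Lemma 9. This ideal is generated in degree at most $E^2$ and has dimension less than $e-1$. So the inductive hypothesis applies to it with $c'=D^{2m(5m)^{e-1}}$. Note that $E^2(c'+1)\le c$.

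Let $\mathcal P(J)$ consist of the ideals $P_{\mathfrak p}$ that arise in case 2 of Lemma 9, together with the members of all the sets $\mathcal P(J_{\mathfrak p})$. It has at most $E(c'+1)\le c$ elements, and they all contain $J$.

A prime differential ideal $Q\supset J$ contains some $\mathfrak p$. If $h\in Q$, then $Q$ contains $J_{\mathfrak p}$, and hence a member of $\mathcal P(J_{\mathfrak p})$. Otherwise we are in case 2, and $Q\supset P_{\mathfrak p}$.

Suppose $\mathcal P(J)=\emptyset$. Then every $\mathfrak p$ is in case 1, and $1\in J_{\mathfrak p}^{(c')}\subset\mathfrak p^{(c'+1)}$. Let $\mathfrak m$ be a maximal ideal of $K\{z\}$, and put $\nu(f)=\min\{j:\delta^jf\notin\mathfrak m\}$. Leibniz's rule gives $\nu(f_1f_2)=\nu(f_1)+\nu(f_2)$.

Choose $f_{\mathfrak p}\in\mathfrak p$ with $\nu(f_{\mathfrak p})\le c'+1$. Then $f=(\prod_{\mathfrak p}f_{\mathfrak p})^E$ lies in $J$, and $\nu(f)\le E^2(c'+1)\le c$. So $J^{(c)}$ lies in no maximal ideal. ∎

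*Proof of Theorem 8.* By Section 2 it suffices to show that $1\in I_\infty(F)$ implies $1\in I_{\alpha(L)}(F)$. Assume $1\in I_\infty(F)$. By Lemma 3 there is no cycle.

In Section 3 use the rank $(a,b)$, ordered lexicographically. Take for $\mathcal P_N$ the set given by Lemma 10 for the ideal generated by $F,\dots,\sigma^{N-1}F$, with $D=s+3$, $m=m(N)$ and $e=m+1$. Then $|\mathcal P_N|\le c(N)$. By (1), whenever $\mu_N$ is defined,

$$\mu_N\in[0,r(s+1)]\times[0,m(N)].$$

Suppose $\mathcal P_L\ne\emptyset$. Taking subpaths shows that $\mu_N$ is defined for all $N\le L$. In this range Lemma 4 gives $\mu_{\alpha(N)}<\mu_N$.

Starting from $\mu_N$, the second coordinate cannot fall $m(N)+1$ times in a row. So the first coordinate of $\mu_{\beta(N)}$ is smaller than that of $\mu_N$. After $r(s+1)+1$ such steps from $N=1$ it would be negative, which is impossible.

Hence $\mathcal P_L=\emptyset$, and Lemma 10 gives $1\in I_{L+c(L)}(F)$. ∎
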